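\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lex}{\times_{\mathrm{lex}}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[On unification in the proper varieties of MV-algebras]{On unification in the\\ proper varieties of MV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the unification type of every axiomatic extension of \L ukasiewicz logic. The variety of all MV-algebras is known to be nullary; we prove that each of its proper subvarieties is unitary. A unifiable problem in $m$ variables has a computable most general unifier in $m+1$ variables, and we identify the varieties in which $m$ variables suffice. The proof splits finitely presented algebras into local factors and rests on a lifting theorem for lattice-ordered abelian groups equipped with a residue class. We also characterize the finitely generated projective algebras of every proper variety of MV-algebras, and show that every proper variety of Wajsberg hoops is unitary.
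\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies equational unification in varieties of MV-algebras by means of the structure theory of local MV-algebras developed by Caramello and Russo in \cite{CR}.

Varieties of MV-algebras correspond to axiomatic extensions of the infinite-valued \L ukasiewicz logic. Komori \cite{Komori} classified them in 1981: each proper one is generated by finitely many finite chains $S_i$ and finitely many non-simple chains $S_j^\omega$. The unification type of a variety measures how well the solutions of a system of equations can be parametrized. In the best case, called \emph{unitary}, all the solutions of a solvable system are instances of a single one. In the worst case, called \emph{nullary}, some solution is not an instance of any maximally general one. The type is known at the two ends of Komori's classification:
\begin{itemize}
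\item \textbf{The variety of all MV-algebras is nullary}, by a theorem of Marra and Spada \cite{MS}. Abbadini and Spada \cite{AS} proved that this persists when the number of variables is bounded by any $n\geq 2$.
\item \textbf{The locally finite varieties are unitary}, by work of Dzik \cite{Dzik}; see also \cite{AU}, and \cite{DGLe} for their projective algebras.
\item \textbf{Chang's variety $V(S_1^\omega)$ is unitary}, as shown by Di Nola, Grigolia and Lenzi \cite{DGL}.
\end{itemize}
The two positive results hold because every unifiable finitely presented algebra in these varieties is projective. This property fails as soon as the variety contains $S_j^\omega$ for some $j\geq 2$. To our knowledge the unification type has not been determined for any proper variety of this kind, not even for $V(S_2^\omega)$. The closest work is that of Gispert \cite{Gispert,GispertNote}, who described the quasivarieties generated by their free algebras, and hence their admissible rules. That description tells us which equations are satisfied by all the unifiers of a problem, but not whether the unifiers are instances of a single one.

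In this paper we settle the problem for all varieties. We prove that \emph{every proper variety of MV-algebras is unitary} (Theorem \ref{thm:main}), so that \L ukasiewicz logic is the only one of its axiomatic extensions which is not. We also characterize the finitely generated projective algebras of each proper variety (Theorem \ref{thm:projective}), and we obtain the analogous classification of unification types for Wajsberg hoops (Theorem \ref{thm:hoops}). For the variety of all Wajsberg hoops, nullarity is due to Ugolini \cite{Ugolini}.

We take our starting point from \cite{CR}. In a proper variety, Boolean elements of the form $((n+1)x)^2$ split a finitely presented algebra into finitely many local factors, and each factor is described by an integer $d$, a lattice-ordered abelian group $G$ and an element $g\in G$. The splitting removes the homotopical obstruction found by Marra and Spada, and Beynon's theorem \cite{Beynon} says that finitely presented lattice-ordered abelian groups are projective. What remains is an arithmetic obstruction, since homomorphisms between local algebras must respect the class of $g$ modulo $d$. Our main new tool (Theorem \ref{thm:lifting}) strengthens Beynon's theorem by producing sections which respect this class. Its hypothesis is a local counterpart of the strong regularity condition of Cabrer and Mundici \cite{CM}.

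The paper is organized as follows. Sections \ref{sec:unif} and \ref{sec:mv} collect the background. In section \ref{sec:local} we describe the local factors of finitely presented algebras and the homomorphisms between them. Section \ref{sec:lifting} contains the lifting theorem, which we apply to projective algebras in section \ref{sec:projective}. In section \ref{sec:mgu} we construct most general unifiers and determine how many variables they need. Section \ref{sec:hoops} deals with Wajsberg hoops.

\section{Preliminaries on unification}\label{sec:unif}

Fix a variety, and let $F(m)$ be its free algebra on $x_1,\dots,x_m$. A \emph{unification problem} in $m$ variables is a finite set $\Sigma$ of equations in $x_1,\dots,x_m$. It determines a finitely presented algebra $A_\Sigma$ and a quotient map $q:F(m)\to A_\Sigma$.

A \emph{unifier} of $\Sigma$ in $k$ variables is a homomorphism $\tau:F(m)\to F(k)$ which factors through $q$. If there is one, $\Sigma$ and $A_\Sigma$ are called \emph{unifiable}. A unifier $\sigma:F(m)\to F(l)$ is \emph{most general} if every unifier $\tau:F(m)\to F(k)$ is of the form $\theta\sigma$ for some $\theta:F(l)\to F(k)$. The variety is \emph{unitary} if every unifiable problem has a most general unifier.

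An algebra is \emph{projective} in the variety if it is a retract of a free algebra. Every surjection onto a projective algebra has a section, and finitely generated projective algebras are finitely presented. We use Ghilardi's approach to unification \cite{Ghilardi} in the following form.

\begin{lemma}\label{lem:ghilardi}
Let $\eta:A_\Sigma\to P$ be a homomorphism through which every homomorphism $A_\Sigma\to F(k)$ factors, for every $k$. Let $\pi:F(l)\to P$ and $s:P\to F(l)$ be homomorphisms with $\pi s=\mathrm{id}$. Then $\sigma=s\eta q$ is a most general unifier of $\Sigma$.
\end{lemma}
\begin{proof}
Any unifier can be written as $\theta_0\eta q$, and $\theta_0\eta q=(\theta_0\pi)\sigma$.
\end{proof}

\section{Preliminaries on MV-algebras and $\ell$-groups}\label{sec:mv}

Our general reference is \cite{CDM}. An \emph{$\ell$-group} is a lattice-ordered abelian group. We write $z^+=z\vee 0$, $z^-=(-z)\vee 0$ and $|z|=z^++z^-$. For $w_1,\dots,w_r\geq 0$, the $\ell$-ideal $\langle w_1,\dots,w_r\rangle$ consists of the elements $z$ with $|z|\leq M(w_1+\dots+w_r)$ for some integer $M$. It is the sum of the $\ell$-ideals $\langle w_i\rangle$. Every $\ell$-group is a subdirect product of totally ordered groups, and every MV-algebra is a subdirect product of chains.

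Mundici's functor $\Gamma$ \cite{Mundici} sends an $\ell$-group $H$ with strong unit $u$ to the MV-algebra $[0,u]$. It is an equivalence of categories, it preserves and reflects surjections, and it matches the $\ell$-subgroups containing $u$ with the subalgebras. For an $\ell$-group $G$, an element $g\in G$ and an integer $d\geq 1$ we put
\[
\Lambda(G,g,d)=\Gamma(\Z\lex G,(d,g)).
\]
In particular $S_d=\Lambda(\{0\},0,d)\cong\{0,\frac1d,\dots,1\}$ and $S_d^\omega=\Lambda(\Z,0,d)$. The two-element algebra $S_1$ is initial.

An MV-algebra $A$ is \emph{local} if it has exactly one maximal ideal $\Rad(A)$. It has \emph{rank} $d$ if moreover $A/\Rad(A)\cong S_d$. Non-trivial chains are local, and the only Boolean elements of a local algebra are $0$ and $1$. A surjection between local algebras does not change the quotient by the radical.

By \cite{Komori}, every non-trivial proper variety of MV-algebras has the form
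\[
V=V(\{S_i\}_{i\in I},\{S_j^\omega\}_{j\in J})
\]
for finite sets $I,J$ of positive integers, not both empty. We call these \emph{Komori varieties}. From now on we fix one, $F(m)$ denotes its free algebras, and we put
\begin{align*}
D&=\{d\geq 1\mid d\text{ divides a member of }I\cup J\},\\
E&=\{d\geq 1\mid d\text{ divides a member of }J\}.
\end{align*}

\begin{theorem}[Theorems 5.5 and 7.2 of \cite{DEG}]\label{thm:DEG}
Up to isomorphism, the local MV-algebras of rank $d$ are the algebras $\Lambda(G,g,d)$. The local algebras in $V$ are the algebras $\Lambda(G,g,d)$ with $d\in E$ and the algebras $S_d$ with $d\in D\setminus E$.
\end{theorem}

A \emph{complex} on a finite set $N$ is a family $K$ of subsets of $N$, called \emph{faces}, which contains $\emptyset$ and is closed under taking subsets. Let $G_K$ be the $\ell$-group with generators $y_v$ $(v\in N)$ and relations
\[
y_v\geq 0\quad(v\in N),\qquad \bigwedge_{v\in\Theta}y_v=0\quad(\Theta\subseteq N,\ \Theta\notin K).
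\]
Thus elements $s_v\geq0$ of an $\ell$-group $H$ define a homomorphism $G_K\to H$ if and only if the set $\{v\mid s_v>0\}$ is a face in every totally ordered quotient of $H$. The following fact is standard (cf.\ \cite{Beynon,MMM}).

\begin{proposition}\label{pro:fan}
Let $G$ be a finitely presented $\ell$-group and $g\in G$. There are a complex $K$ on a finite set $N$, a vector $c\in\Z^N$ and an isomorphism $G\cong G_K$ sending $g$ to $\sum_v c_vy_v$.
\end{proposition}
\begin{proof}
Let $C\subseteq\R^m$ be the solution set of a finite presentation of $G$; it is a finite union of rational polyhedral cones. By Baker--Beynon duality \cite{Baker,Beynon}, $G$ is the $\ell$-group of continuous homogeneous piecewise linear functions on $C$ with integer coefficients. By desingularization of fans \cite[Chapter VI]{Ewald}, $C$ is the support of a unimodular fan on each cone of which $g$ is linear.

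Let $N$ be the set of primitive integer generators of its rays, and let $K$ consist of the subsets of $N$ which span cones of the fan. The map $(y_v)\mapsto\sum_v y_vv$ is a homeomorphism from the solution set of the presentation of $G_K$ onto $C$. By unimodularity, both this map and its inverse are piecewise linear with integer coefficients. Hence it induces the required isomorphism, with $c_v=g(v)$.
\end{proof}

We abbreviate $\Lambda(G_K,\sum_v c_vy_v,d)$ to $\Lambda(K,c,d)$.

\section{The local factors of a finitely presented algebra}\label{sec:local}

The decomposition below is proved for finitely presented algebras in \cite[\S 6]{CR}; for free algebras see also \cite{Panti}. We include a short proof, which uses the Boolean term of \cite{CR}.

\begin{proposition}\label{pro:split}
Every finitely generated algebra in $V$ is a finite product of local algebras. Every homomorphism from a finite product of local algebras to a local algebra factors through exactly one of the projections.
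\end{proposition}
\begin{proof}
Let $n$ be the least common multiple of $D$ and put $\beta(x)=((n+1)x)^2$. In a chain $\Lambda(G,g,d)$ with $d\in D$, we have $\beta(x)=0$ if $x$ is in the radical and $\beta(x)=1$ otherwise. So $\beta(x)$ is Boolean in every algebra of $V$.

A finitely generated $A\in V$ has finitely many maximal ideals, since each is the kernel of a homomorphism onto some $S_d$ with $d\in D$. If $M\neq M'$ are two of them, choose $x\in M\setminus M'$. Then $\beta(x)\in M$ and $\neg\beta(x)\in M'$. Therefore $A\cong A/(\beta(x))\times A/(\neg\beta(x))$, and both factors have fewer maximal ideals than $A$. The first claim follows by induction, the trivial algebra being the empty product.

For the second, consider the Boolean elements which have one component $1$ and all the others $0$. They are pairwise disjoint and their join is $1$, so a homomorphism to a local algebra sends exactly one of them to $1$.
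\end{proof}

We call the factors of this decomposition the \emph{local factors} of the algebra. For a rational point $p\in[0,1]^m$ let $\den p$ be the least common denominator of its coordinates, and let $X_m$ be the finite set of such points with $\den p\in D$. The maximal ideals of $F(m)$ are the kernels of the evaluations at the points of $X_m$, and distinct points give distinct ideals. Hence
\[
F(m)=\prod_{p\in X_m}F_p,\qquad F_p\text{ local of rank }\den p .
\]

\begin{remark}\label{rem:onto}
Let $\pi:F(m)\to\prod_kB_k$ be a homomorphism to a finite product of local algebras of $V$. The images of $x_1,\dots,x_m$ in $B_k/\Rad(B_k)\subseteq[0,1]$ form a point $p_k\in X_m$, and the $k$-th component of $\pi$ factors through $F_{p_k}$. The map $\pi$ is surjective if and only if its components are surjective and the points $p_k$ are distinct. Indeed, these conditions make $\pi$ a projection followed by a product of surjections. If instead $p_k=p_l$ with $k\neq l$, no element is sent to $0$ in $B_k$ and to $1$ in $B_l$.
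\end{remark}

\begin{lemma}\label{lem:hom}
There is no homomorphism $\Lambda(G,g,d)\to\Lambda(H,h,e)$ unless $d$ divides $e$. If it does, restriction to $G$ gives a bijection between these homomorphisms and the $\ell$-group homomorphisms $f:G\to H$ such that
\[
h-f(g)\in dH .
\]
Writing $h-f(g)=dt$, the homomorphism attached to $f$ is
\[
(a,z)\mapsto(ae/d,\ at+f(z)).
\]
It is surjective if and only if $d=e$ and $f$ is surjective.
\end{lemma}
\begin{proof}
Let $\varphi:\Z\lex G\to\Z\lex H$ be an $\ell$-group homomorphism with $\varphi(d,g)=(e,h)$. The subgroup $\{0\}\times G$ consists of the elements $z$ such that all multiples of $|z|$ lie below the unit, and likewise for $H$. So $\varphi$ restricts to some $f:G\to H$. If $\varphi(1,0)=(k,t)$, then $dk=e$ and $dt+f(g)=h$. As $H$ is torsion-free, $f$ determines $t$, and hence $\varphi$.

Conversely, the stated formula defines a group homomorphism which preserves the unit. It preserves positive parts, because $(a,z)^+$ equals $(a,z)$, $(0,z^+)$ or $(0,0)$ according as $a$ is positive, zero or negative. The last claim is clear from the formula.
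\end{proof}

\begin{remark}
The morphisms of triples in section 7 of the first arXiv version of \cite{CR} are required to satisfy $f(g)=h$. They do not account for all MV-algebra homomorphisms: for example, $\frac12\mapsto(1,1)$ embeds $S_2$ in $\Lambda(\Z,2,2)$. For this reason we work with Lemma \ref{lem:hom} and do not invoke the equivalence of categories stated there.
\end{remark}

\begin{proposition}\label{pro:factors}
Every local factor of a finitely presented algebra in $V$ is isomorphic to an algebra $\Lambda(K,c,d)$.
\end{proposition}
\begin{proof}
By Proposition \ref{pro:fan}, it suffices to write each factor as $\Lambda(G,g,d)$ with $G$ finitely presented. If $d\notin E$ the factor is $S_d$, so we may assume $d\in E$.

We first consider $F_p$, where $p=(a_1/d,\dots,a_m/d)$ has denominator $d$. Put $a_0=d$. Let $\varepsilon_0,\dots,\varepsilon_m$ be the standard basis of $\Z^{m+1}$, and define $\lambda:\Z^{m+1}\to\Z$ by $\lambda(\varepsilon_i)=a_i$. Since $\lambda$ is surjective, there is a basis $t,z_1,\dots,z_m$ with $\lambda(t)=1$ and $\lambda(z_j)=0$. Write $\varepsilon_i=a_it+\ell_i$, where $\ell_i$ is an integer combination of the $z_j$. Let $G_p$ be the $\ell$-group with generators $z_1,\dots,z_m$ and, for $1\leq i\leq m$, the relations
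\[
\ell_i\geq0\ \text{ if }a_i=0,\qquad \ell_i\leq\ell_0\ \text{ if }a_i=d .
\]
The algebra $L=\Lambda(G_p,\ell_0,d)$ lies in $V$ and contains the elements $(a_i,\ell_i)$. The subgroup generated by these elements and the unit contains $(1,0)$ and every $(0,z_j)$, so they generate $L$. We obtain a surjection $F_p\to L$ with $x_i\mapsto(a_i,\ell_i)$.

Now write $F_p=\Lambda(H,h_0,d)$, and let $(a_i,h_i)$ be the image of $x_i$ in $F_p$. The group homomorphism $\Z^{m+1}\to\Z\times H$ given by $\varepsilon_i\mapsto(a_i,h_i)$ for $0\leq i\leq m$ has first component $\lambda$. It therefore sends $t$ to some $(1,t')$ and $z_j$ to some $(0,z'_j)$, and
\[
h_i=a_it'+\ell_i(z'_1,\dots,z'_m)\qquad(0\leq i\leq m).
\]
Since $(0,0)\leq(a_i,h_i)\leq(d,h_0)$, the elements $z'_j$ satisfy the relations of $G_p$. They define $f:G_p\to H$ with $h_0-f(\ell_0)=dt'$. Lemma \ref{lem:hom} gives a homomorphism $L\to F_p$ with $(a_i,\ell_i)\mapsto(a_i,h_i)$. The two maps are mutually inverse on generators, so $F_p\cong L$.

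Finally, a finitely presented algebra is a quotient $F(m)/(b)=\prod_pF_p/(b_p)$ by a principal ideal. If $b_p\notin\Rad(F_p)$, then $F_p/(b_p)$ is trivial. If $b_p=(0,z)$, it is $\Lambda(G_p/\langle z\rangle,g,d)$, where $g$ is the image of $\ell_0$.
\end{proof}

\section{A lifting theorem for $\ell$-groups with a residue class}\label{sec:lifting}

In this section we fix $d\geq1$, and for elements of an $\ell$-group $H$ we write $z\equiv z'$ if $z-z'\in dH$. The first lemma says that a residue class can be cut into disjoint non-negative pieces with prescribed supports.

\begin{lemma}\label{lem:disjoint}
Let $w_1,\dots,w_r\geq0$ be elements of an $\ell$-group $H$, and let $z\in\langle w_1,\dots,w_r\rangle$. There are elements $z_1,\dots,z_r\geq0$ such that
\[
z_i\in\langle w_i\rangle,\qquad z_i\wedge z_j=0\ \ (i\neq j),\qquad z\equiv z_1+\dots+z_r .
\]
\end{lemma}
\begin{proof}
We argue by induction on $r$. If $r=0$, then $z=0$. Otherwise write $z=a+b$ with $a\in\langle w_1\rangle$ and $b\in\langle w_2,\dots,w_r\rangle$, and put
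\[
a'=a+d|a|\geq0,\qquad b'=b-d|b|\leq0,\qquad t=a'+b'\equiv z .
\]
We have $t^+\leq a'$ and $t^-\leq-b'$. Hence $t^+\in\langle w_1\rangle$, and $t^-\leq M(w_2+\dots+w_r)$ for some $M$. The inequality $x\wedge(y+y')\leq(x\wedge y)+(x\wedge y')$, valid for non-negative elements, yields
\[
t^-\leq M\sum_{i\geq2}(w_i\wedge t^-).
\]
Apply the induction hypothesis to $-t^-$ and the elements $w_i\wedge t^-$ for $i\geq 2$. We get pairwise disjoint $z_i\geq0$ with $z_i\in\langle w_i\wedge t^-\rangle$ and $-t^-\equiv z_2+\dots+z_r$. Since $t^+\wedge t^-=0$, each of them is disjoint from $z_1=t^+$. Finally, $z\equiv t^+-t^-\equiv z_1+\dots+z_r$.
\end{proof}

\begin{definition}
Let $K$ be a complex on $N$ and $c\in\Z^N$. A face $\Delta$ is \emph{primitive} (with respect to $c$ and $d$) if the greatest common divisor of $d$ and the numbers $c_v$, $v\in\Delta$, is $1$. If $K$ has a primitive face, $K^*$ denotes the complex on $N$ consisting of the subsets of primitive faces.
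\end{definition}

Every maximal face of $K^*$ is primitive. If $d=1$, all faces are primitive.

\begin{theorem}\label{thm:lifting}
Suppose that every maximal face of $K$ is primitive, and put $g=\sum_vc_vy_v$. Let $f:H\to G_K$ be a surjective homomorphism of $\ell$-groups, and let $h\in H$ satisfy $f(h)\equiv g$. Then there is a homomorphism of $\ell$-groups $s:G_K\to H$ such that
\[
fs=\mathrm{id}\qquad\text{and}\qquad s(g)\equiv h .
\]
\end{theorem}
\begin{proof}
As $f$ is surjective, we can add an element of $dH$ to $h$ so as to have $f(h)=g$. Choose $a_v\geq0$ in $H$ with $f(a_v)=y_v$. The element
\[
w=\Big|h-\sum_vc_va_v\Big|+\sum_{\Theta\subseteq N,\ \Theta\notin K}\ \bigwedge_{v\in\Theta}a_v
\]
is non-negative and lies in the kernel of $f$. For $v\in N$ and for each maximal face $\Delta$, put
\[
b_v=(a_v-2w)^+,\qquad w_\Delta=w\wedge\bigwedge_{v\notin\Delta}(2w-a_v)^+ .
\]
The following statements hold in every totally ordered quotient of $H$.
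\begin{enumerate}[(1)]
\item The set $T=\{v\mid a_v>w\}$ is a face. Otherwise $T$ would be non-empty and we would have $w\geq\bigwedge_{v\in T}a_v>w$. In particular its subset $\{v\mid b_v>0\}$ is a face.
\item We have $w=\bigvee_\Delta w_\Delta$. Indeed, if $\Delta$ is a maximal face containing $T$, then $2w-a_v\geq w$ for all $v\notin\Delta$, so $w_\Delta=w$.
\item If $w_\Delta>0$, then $a_v<2w$, and hence $b_v=0$, for all $v\notin\Delta$.
\end{enumerate}
By (1), the elements $b_v$ already define a section of $f$. We now correct it to obtain the congruence.

Let $z=h-\sum_vc_vb_v$. Since $0\leq a_v-b_v\leq2w$, we have $|z|\leq(1+2\sum_v|c_v|)w$. By (2), $z$ belongs to the $\ell$-ideal generated by the elements $w_\Delta$. Lemma \ref{lem:disjoint} provides pairwise disjoint elements $z_\Delta\geq0$ with $z_\Delta\in\langle w_\Delta\rangle$ and $z\equiv\sum_\Delta z_\Delta$. Each maximal face $\Delta$ is primitive, so there are integers $k_{\Delta,v}\geq0$, for $v\in\Delta$, such that $\sum_{v\in\Delta}k_{\Delta,v}c_v$ is congruent to $1$ modulo $d$. We define
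\[
s_v=b_v+\sum_{\Delta\ni v}k_{\Delta,v}z_\Delta\ \geq 0 .
\]

In a totally ordered quotient of $H$, at most one $z_\Delta$ is non-zero. If all of them vanish, then $\{v\mid s_v>0\}$ is a face by (1). If $z_\Delta>0$, then $w_\Delta>0$, and $\{v\mid s_v>0\}\subseteq\Delta$ by (3). Hence $y_v\mapsto s_v$ defines a homomorphism $s:G_K\to H$.

The elements $w$ and $z_\Delta$ lie in the kernel of $f$, so $f(s_v)=y_v$ and $fs=\mathrm{id}$. Lastly,
\[
s(g)=\sum_vc_vb_v+\sum_\Delta\Big(\sum_{v\in\Delta}k_{\Delta,v}c_v\Big)z_\Delta\equiv\sum_vc_vb_v+z=h .\qedhere
\]
\end{proof}

\begin{remark}
For $d=1$ the theorem reduces, in view of Proposition \ref{pro:fan}, to Beynon's theorem that finitely presented $\ell$-groups are projective. For $d>1$ the disjointness in Lemma \ref{lem:disjoint} is essential. Corrections along different maximal faces cannot be superposed, because their sum could violate the relations of $G_K$.
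\end{remark}

\section{Projective algebras in a Komori variety}\label{sec:projective}

\begin{definition}
A non-trivial MV-chain $\Gamma(H,u)$ is \emph{indivisible} if $u\notin rH$ for every integer $r\geq2$. An MV-algebra is \emph{residually indivisible} if it embeds in a product of indivisible chains.
\end{definition}

Subalgebras of residually indivisible algebras are residually indivisible. For $d\geq2$, there is no homomorphism from $S_d$ to a non-trivial residually indivisible algebra.

The chains $\Lambda(\Z,1,d)$ are indivisible. They occur in Gispert's description \cite{Gispert} of the quasivariety generated by the free algebras of $V$, which reflects the same phenomenon as the next proposition.

\begin{proposition}\label{pro:free}
If $p\in X_m$ and $\den p\in E$, then $F_p$ is residually indivisible.
\end{proposition}
\begin{proof}
Let $a\neq0$ be an element of $F_p$. There is a surjection $\varphi$ from $F_p$ onto a chain $B=\Gamma(H,u)$ with $\varphi(a)\neq0$. This chain has rank $\den p$. Let $b_i$ be the image of $x_i$ in $B$.

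Choose $\xi_1,\dots,\xi_m\in(0,1)$ such that $1,\xi_1,\dots,\xi_m$ are linearly independent over $\Q$. Let $H'$ be the subgroup of $H\lex\R$ generated by $u'=(u,1)$ and the elements $(b_i,\xi_i)$. These generators form a basis of $H'$, and $0\leq(b_i,\xi_i)\leq u'$. So $B'=\Gamma(H',u')$ is an indivisible chain, and the first projection maps it onto $B$. In particular $B'$ has rank $\den p\in E$, whence $B'\in V$ by Theorem \ref{thm:DEG}.

The homomorphism $F(m)\to B'$ given by $x_i\mapsto(b_i,\xi_i)$ factors through $F_p$ by Remark \ref{rem:onto}. The resulting map $F_p\to B'$ lifts $\varphi$, so it does not send $a$ to $0$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $\varphi$ be a homomorphism from $\Lambda(K,c,d)$ to a non-trivial residually indivisible algebra. Then $K$ has a primitive face, and $\varphi$ factors through the quotient map $\Lambda(K,c,d)\to\Lambda(K^*,c,d)$.
\end{lemma}
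\begin{proof}
We may assume that the codomain is an indivisible chain $\Gamma(H,u)$. Extend $\varphi$ to $\Z\lex G_K\to H$ and put $s_v=\varphi(0,y_v)$. Since $H$ is totally ordered, $\Delta=\{v\mid s_v>0\}$ is a face of $K$. We have
\[
u=d\,\varphi(1,0)+\sum_{v\in\Delta}c_vs_v ,
\]
so $\Delta$ is primitive by indivisibility. Consequently $\varphi$ sends $(0,\bigwedge_{v\in\Theta}y_v)$ to $0$ for every $\Theta\notin K^*$. These elements generate the kernel of the quotient map.
\end{proof}

\begin{proposition}\label{pro:section}
Let $P$ be a finite product of local algebras of $V$, at least one of which has rank $1$. Suppose that every factor whose rank lies in $E$ has the form $\Lambda(K,c,d)$ with all maximal faces of $K$ primitive. Then every surjection $\pi:F(l)\to P$ has a section.
\end{proposition}
\begin{proof}
By Remark \ref{rem:onto}, we can write $P=\prod_{p\in Y}P_p$ with $Y\subseteq X_l$ in such a way that $\pi$ is the projection onto $\prod_{p\in Y}F_p$ followed by a product of surjections $\pi_p:F_p\to P_p$.

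Each $\pi_p$ has a section $s_p$. If $\den p\notin E$, this is because $F_p$ is simple and $\pi_p$ is an isomorphism. If $d=\den p\in E$, write $F_p=\Lambda(H,h,d)$ and $P_p=\Lambda(K,c,d)$. By Lemma \ref{lem:hom}, $\pi_p$ corresponds to a surjection $f:H\to G_K$ which satisfies the hypothesis of Theorem \ref{thm:lifting}. By the same lemma, the map given by that theorem corresponds to a section of $\pi_p$.

The factor of rank $1$ gives a homomorphism $P\to S_1$. Define $s:P\to F(l)$ by letting its $p$-th component be $P\to P_p\xrightarrow{s_p}F_p$ for $p\in Y$, and $P\to S_1\to F_p$ for $p\notin Y$. Then $\pi s=\mathrm{id}$.
\end{proof}

\begin{theorem}\label{thm:projective}
Let $A$ be a finitely presented algebra in $V$, and write each of its local factors of rank in $E$ in the form $\Lambda(K,c,d)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is projective in $V$;
\item some local factor has rank $1$, and every local factor of rank in $E$ is residually indivisible;
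\item some local factor has rank $1$, and in each of the complexes $K$ all maximal faces are primitive.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $s$ be a section of a surjection $\pi:F(m)\to A$. Composing $s$ with a homomorphism $F(m)\to S_1$ shows that some factor has rank $1$. Write $A=\prod_{p\in Y}A_p$ with surjections $\pi_p:F_p\to A_p$ as in the previous proof. For $p\in Y$, the $p$-th component $A\to F_p$ of $s$ factors through one projection of $A$. Its composite with $\pi_p$ is the projection onto $A_p$, so it factors through that projection, and $A_p$ embeds in $F_p$. Now apply Proposition \ref{pro:free}.

(ii)$\Rightarrow$(iii). By Lemma \ref{lem:star} applied to the identity of $\Lambda(K,c,d)$, the complex $K^*$ is defined and $G_K\to G_{K^*}$ is injective. Suppose that some $\Delta\in K$ is not in $K^*$. Then $\Delta\neq\emptyset$ and $\bigwedge_{v\in\Delta}y_v=0$ in $G_K$. But there is a homomorphism $G_K\to\Z$ sending $y_v$ to $1$ for $v\in\Delta$ and to $0$ otherwise, a contradiction. So $K=K^*$.

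(iii)$\Rightarrow$(i) follows from Proposition \ref{pro:section}.
\end{proof}

\begin{remark}
If $E\subseteq\{1\}$, the condition on faces is automatic, and every unifiable finitely presented algebra is projective. This recovers the known cases of locally finite varieties and of Chang's variety. If $E$ contains some $d\geq2$, then $S_1\times S_d$ is unifiable but not projective.
\end{remark}

\begin{example}
The problem $x_1\vee\neg x_1\vee x_2\vee\neg x_2=1$, which defines the boundary of the square, witnesses the nullarity of the variety of all MV-algebras \cite{MS}. In $V$, the algebra that it presents has one local factor for each point of $X_2$ on the boundary. The factors at the corners have rank $1$. At any other boundary point the equation forces one variable to be constant, so the factor is a local factor of $F(1)$. Hence this algebra is projective in every Komori variety.
\end{example}

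\section{Most general unifiers}\label{sec:mgu}

Let $\Sigma$ be a problem in $m$ variables and put $A=A_\Sigma$. By Remark \ref{rem:onto} we have $A=\prod_{p\in Y}A_p$, where $Y\subseteq X_m$ and $A_p$ is a non-trivial quotient of $F_p$. Since $F(0)=S_1$ and every $F(k)$ maps to $S_1$, the problem is unifiable if and only if $Y$ contains a point of denominator $1$.

For $p\in Y$ with $d=\den p$, we define a homomorphism $\eta_p:A_p\to P_p$ by distinguishing three cases. When $d\in E$, we write $A_p=\Lambda(K,c,d)$ by Proposition \ref{pro:factors}.
\begin{enumerate}[(a)]
\item If $d\notin E$, then $P_p=A_p=S_d$ and $\eta_p$ is the identity.
\item If $d\in E$ and $K$ has a primitive face, then $P_p=\Lambda(K^*,c,d)$ and $\eta_p$ is the quotient map.
\item If $d\in E$ and $K$ has no primitive face, then
\[
P_p=\prod_{e\in D\setminus E,\ d\mid e}S_e ,
\]
and the components of $\eta_p$ are the maps $A_p\to S_d\hookrightarrow S_e$. The product may be empty. This case occurs only for $d\geq2$.
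\end{enumerate}
We put $P=\prod_{p\in Y}P_p$ and $\eta=\prod_{p\in Y}\eta_p:A\to P$.

\begin{proposition}\label{pro:factor}
Every homomorphism $A\to F(k)$ factors through $\eta$.
\end{proposition}
\begin{proof}
It suffices to treat a homomorphism from $A$ to a local factor $B$ of $F(k)$. Let $e$ be the rank of $B$. By Proposition \ref{pro:split}, the homomorphism comes from some $\varphi:A_p\to B$, and $d=\den p$ divides $e$ by Lemma \ref{lem:hom}. We show that $\varphi$ factors through $\eta_p$.

If $e\in E$, then $d\in E$, and $B$ is residually indivisible by Proposition \ref{pro:free}. Lemma \ref{lem:star} shows that we are in case (b) and that $\varphi$ factors through $\eta_p$.

If $e\notin E$, then $B=S_e$, and $\varphi$ is the only homomorphism $A_p\to S_e$ by Lemma \ref{lem:hom}. It is therefore enough to find some homomorphism $P_p\to S_e$. In cases (a) and (b) there is one because $P_p$ is local of rank $d$. In case (c), $S_e$ is a factor of $P_p$.
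\end{proof}

\begin{theorem}\label{thm:main}
In a Komori variety, every unifiable problem in $m$ variables has a most general unifier in $m+1$ variables. Consequently every proper variety of MV-algebras is unitary.
\end{theorem}
\begin{proof}
Let $z\in P$ have component $1$ in the factors arising from cases (a) and (b), and component $1/e$ in each factor $S_e$ arising from case (c). Define $\pi:F(m+1)\to P$ by
\[
\pi(x_i)=\eta q(x_i)\quad(1\leq i\leq m),\qquad \pi(x_{m+1})=z .
\]
The component of $\pi$ in each local factor of $P$ is surjective. The points attached to these factors by Remark \ref{rem:onto} are $(p,1)$ in cases (a) and (b), and $(p,1/e)$ in case (c). They are distinct, so $\pi$ is surjective.

As the problem is unifiable, some $A_p$ has rank $1$. It falls under case (a) or (b), so $P_p$ has rank $1$ too. The local factors of $P$ whose rank lies in $E$ all come from case (b), and the maximal faces of their complexes are primitive. By Proposition \ref{pro:section}, $\pi$ has a section $s$. By Proposition \ref{pro:factor} and Lemma \ref{lem:ghilardi}, $\sigma=s\eta q$ is a most general unifier.

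The only proper variety which is not a Komori variety is the trivial one, which is clearly unitary.
\end{proof}

Together with the theorem of Marra and Spada, this completes the classification.

\begin{corollary}
\L ukasiewicz logic has nullary unification type, and all its other axiomatic extensions have unitary type.
\end{corollary}

\begin{remark}
The construction is effective. The presentations in Proposition \ref{pro:factors} are explicit, and the fan in Proposition \ref{pro:fan} is obtained by the usual subdivision algorithm. So condition (iii) of Theorem \ref{thm:projective} can be tested, and projectivity is decidable. Equality in a finitely presented $\ell$-group is decidable by linear programming. Hence the elements and integer bounds whose existence is asserted in section \ref{sec:lifting} can be found by enumeration. This computes the component of $\sigma(x_i)$ in each local factor of $F(m+1)$, and a final enumeration finds an MV-term with these components.
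\end{remark}

\subsection{When is the extra variable needed?}

Abbadini and Spada \cite{AS} proposed to keep track of the number of variables in problems and in their solutions. The next result decides, for each Komori variety, whether the bound $m+1$ can be lowered to $m$.

\begin{theorem}\label{thm:variables}
Let $m\geq1$. The following are equivalent:
\begin{enumerate}[(i)]
\item every member of $D\setminus E$ is coprime to every member of $E$;
\item every unifiable problem in $m$ variables has a most general unifier in $m$ variables;
\item every finitely presented subalgebra of a free algebra of $V$ is projective.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). The products in case (c) are then empty, so $\eta$ is surjective. We may take $\pi=\eta q$ in the proof of Theorem \ref{thm:main}, which gives (ii). A finitely presented subalgebra $A$ of a free algebra embeds in some $F(k)$, and so is unifiable. By Proposition \ref{pro:factor}, $\eta$ is also injective. Hence $A\cong P$ is projective, which gives (iii).

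Now assume that (i) fails. Then some $d\in E$ with $d\geq2$ has a multiple in $D\setminus E$; let $e$ be the least such multiple. By Theorem \ref{thm:projective}, $S_1\times S_e$ is projective, and therefore embeds in a free algebra, whereas its subalgebra $S_1\times S_d$ is not projective. So (iii) fails.

To refute (ii), let $Z\subseteq X_m$ consist of all the points of denominator $e$ and one point of denominator $d$. By Remark \ref{rem:onto}, the finite algebra
\[
A=S_1\times\prod_{p\in Z}S_{\den p}
\]
is a quotient of $F(m)$, the first factor corresponding to the origin. Thus $A=A_\Sigma$ for a unifiable problem $\Sigma$ in $m$ variables. Suppose that $\varphi q$ is a most general unifier, where $\varphi:A\to F(m)$.

For $p\in Z$, let $\psi_p:A\to S_e$ be the $p$-th projection followed by the inclusion. Together with the first projection, it gives a map from $A$ to $S_1\times S_e$, which is a retract of a finitely generated free algebra. Hence $\psi_p=\chi_p\varphi$ for some $\chi_p:F(m)\to S_e$. The map $\chi_p$ factors through a local factor $F_{p'}$ with $\den p'$ dividing $e$.

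By Proposition \ref{pro:split}, the component $A\to F_{p'}$ of $\varphi$ must factor through the $p$-th projection of $A$. This has two consequences. First, the assignment $p\mapsto p'$ is injective. Second, there is a homomorphism $S_d\to F_{p'}$, so $d$ divides $\den p'$, and $\den p'\notin E$ by Proposition \ref{pro:free}. The minimality of $e$ gives $\den p'=e$. We have thus injected $Z$ into its proper subset of points of denominator $e$, which is impossible.
\end{proof}

For instance, $m$ variables always suffice in $V(S_j^\omega)$ and in $V(S_3,S_2^\omega)$. In $V(S_4,S_2^\omega)$, the bound $m+1$ is optimal for every $m\geq1$.

\section{Unification in varieties of Wajsberg hoops}\label{sec:hoops}

Wajsberg hoops are the subreducts of MV-algebras in the signature $(\odot,\to,1)$. They are the algebraic semantics of the positive fragment of \L ukasiewicz logic. The structurally complete extensions of this fragment are described in \cite{AM}.

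For a Komori variety $V$, let $V^+$ be the variety generated by the hoop reducts of its members. Let $\mathcal C$ be the variety of cancellative hoops, that is, of negative cones of $\ell$-groups. We use three known facts.
\begin{enumerate}[(1)]
\item Every non-trivial proper variety of Wajsberg hoops is $\mathcal C$, or $V^+$ for a Komori variety $V$, or $V^+\vee\mathcal C$ for a Komori variety $V$ with $J=\emptyset$. This is the classification of Aglian\`o and Panti \cite{AP}.
\item Every MV-term is equivalent to a hoop term or to the negation of one (\cite{AP}; see also \cite[\S 3]{Ugolini}).
\item Finitely presented cancellative hoops are projective, so $\mathcal C$ is unitary. This is a consequence of Beynon's theorem; see \cite{AU}.
\end{enumerate}
Let $\ev_m:F(m)\to S_1$ send every variable to $1$. By (2), the free algebra of $V^+$ on $m$ generators is $\{a\in F(m)\mid\ev_m(a)=1\}$. Hence substitutions in $V^+$ are the same as homomorphisms $\tau:F(m)\to F(k)$ with $\ev_k\tau=\ev_m$. We call such homomorphisms \emph{pointed}.

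\begin{theorem}\label{thm:hoops}
Every proper variety of Wajsberg hoops is unitary.
\end{theorem}
\begin{proof}
We first treat $V^+$. Let $\Sigma$ be a finite set of hoop equations in $m$ variables. Regard it as a problem in $V$, and keep the notation of section \ref{sec:mgu} and of the proof of Theorem \ref{thm:main}. The point $\mathbf 1=(1,\dots,1)$ satisfies $\Sigma$, so it belongs to $Y$. Let $\varepsilon$ be the composite $P\to P_{\mathbf 1}\to S_1$. By construction,
\[
\varepsilon\eta q=\ev_m,\qquad\varepsilon\pi=\ev_{m+1}.
\]
Thus $\ev_{m+1}\sigma=\varepsilon\pi s\eta q=\ev_m$, and $\sigma$ is pointed.

Let $\tau:F(m)\to F(k)$ be a pointed unifier. Write $\tau=\theta_0\eta q$, so that $\tau=(\theta_0\pi)\sigma$. Since $q$ is surjective and $\tau$ is pointed, $\ev_k\theta_0\eta=\varepsilon\eta$. The homomorphisms $P\to S_1$ correspond to the local factors of $P$ of rank $1$, which are the $P_p$ with $\den p=1$. Such a homomorphism is therefore determined by its composite with $\eta$. It follows that $\ev_k\theta_0=\varepsilon$, and so $\ev_k\theta_0\pi=\ev_{m+1}$. Hence $\theta_0\pi$ is pointed, and $\sigma$ is most general in $V^+$.

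By (1) and (3), it remains to treat $W=V^+\vee\mathcal C$ with $J=\emptyset$. Let $n=\max D$. The term $t(x)=x^n\to x^{n+1}$ equals $1$ in $V^+$ and equals $x$ in $\mathcal C$. So the term
\[
r(x,y)=(t(x)\to x)\odot t(y)
\]
equals $x$ in $V^+$ and equals $y$ in $\mathcal C$. Given substitutions $\sigma_1,\sigma_2$ with the same domain, define $r(\sigma_1,\sigma_2)$ variable by variable. It agrees with $\sigma_1$ in $V^+$ and with $\sigma_2$ in $\mathcal C$.

Let $\sigma_1$ and $\sigma_2$ be most general unifiers of $\Sigma$ in $V^+$ and in $\mathcal C$. After adding unused variables, we may assume that they take values in terms over the same variables. An identity holds in $W$ if and only if it holds in both varieties, so $\sigma=r(\sigma_1,\sigma_2)$ is a unifier in $W$. Any unifier $\tau$ in $W$ equals some $\theta_1\sigma_1$ in $V^+$ and some $\theta_2\sigma_2$ in $\mathcal C$. Therefore $\tau=r(\theta_1,\theta_2)\,\sigma$ in $W$.
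\end{proof}

Since the variety of all Wajsberg hoops is nullary \cite{Ugolini}, this determines the unification type of every axiomatic extension of the positive fragment.

\section{Conclusions}

The splitting into local factors, which serves in \cite{CR} to study a geometric theory, also governs unification in the proper varieties of MV-algebras. Once an algebra has been split and has a factor of rank $1$, the only obstruction to projectivity is the divisibility of the unit. It can always be removed in a most general way: one discards the maximal faces that are not primitive, and replaces the factors without primitive faces by finite chains. Nullary unification thus occurs only at the top of the lattice of varieties, both for MV-algebras and for Wajsberg hoops.

\begin{thebibliography}{99}

\bibitem{AS} M. Abbadini and L. Spada, \emph{The unification type of \L ukasiewicz logic with a bounded number of variables}, J. Symb. Log.; arXiv:2504.19011.

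\bibitem{AM} P. Aglian\`o and F. Manfucci, \emph{Structurally complete finitary extensions of positive \L ukasiewicz logic}, arXiv:2309.17297.

\bibitem{AP} P. Aglian\`o and G. Panti, \emph{Geometrical methods in Wajsberg hoops}, J. Algebra 256 (2002), 352--374.

\bibitem{AU} P. Aglian\`o and S. Ugolini, \emph{Projectivity in (bounded) integral residuated lattices}, arXiv:2008.13181.

\bibitem{Baker} K. A. Baker, \emph{Free vector lattices}, Canad. J. Math. 20 (1968), 58--66.

\bibitem{Beynon} W. M. Beynon, \emph{Applications of duality in the theory of finitely generated lattice-ordered abelian groups}, Canad. J. Math. 29 (1977), 243--254.

\bibitem{CM} L. M. Cabrer and D. Mundici, \emph{Rational polyhedra and projective lattice-ordered abelian groups with order unit}, Commun. Contemp. Math. 14 (2012); arXiv:0907.3064.

\bibitem{CR} O. Caramello and A. C. Russo, \emph{On the geometric theory of local MV-algebras}, arXiv:1602.03867 (2016).

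\bibitem{CDM} R. Cignoli, I. M. L. D'Ottaviano and D. Mundici, \emph{Algebraic Foundations of Many-Valued Reasoning}, Kluwer, 2000.

\bibitem{DEG} A. Di Nola, I. Esposito and B. Gerla, \emph{Local algebras in the representation of MV-algebras}, Algebra Universalis 56 (2007), 133--164.

\bibitem{DGL} A. Di Nola, R. Grigolia and G. Lenzi, \emph{Structural completeness and unification problem of the logic of Chang algebra}, Azerb. J. Math. 6 (2016).

\bibitem{DGLe} A. Di Nola, R. Grigolia and A. Lettieri, \emph{Projective MV-algebras}, Internat. J. Approx. Reason. 47 (2008), 323--332.

\bibitem{Dzik} W. Dzik, \emph{Unification in some substructural logics of BL-algebras and hoops}, Rep. Math. Logic 43 (2008), 73--83.

\bibitem{Ewald} G. Ewald, \emph{Combinatorial Convexity and Algebraic Geometry}, Springer, 1996.

\bibitem{Ghilardi} S. Ghilardi, \emph{Unification through projectivity}, J. Logic Comput. 7 (1997), 733--752.

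\bibitem{Gispert} J. Gispert, \emph{Least V-quasivarieties of MV-algebras}, Fuzzy Sets and Systems 292 (2016), 274--284.

\bibitem{GispertNote} J. Gispert, \emph{A note on bases of admissible rules of proper axiomatic extensions of \L ukasiewicz logic}, arXiv:1512.03637.

\bibitem{Komori} Y. Komori, \emph{Super-\L ukasiewicz propositional logics}, Nagoya Math. J. 84 (1981), 119--133.

\bibitem{MMM} C. Manara, V. Marra and D. Mundici, \emph{Lattice-ordered abelian groups and Schauder bases of unimodular fans}, Trans. Amer. Math. Soc. 359 (2007), 1593--1604.

\bibitem{MS} V. Marra and L. Spada, \emph{Duality, projectivity, and unification in \L ukasiewicz logic and MV-algebras}, Ann. Pure Appl. Logic 164 (2013), 192--210.

\bibitem{Mundici} D. Mundici, \emph{Interpretation of AF $C^*$-algebras in \L ukasiewicz sentential calculus}, J. Funct. Anal. 65 (1986), 15--63.

\bibitem{Panti} G. Panti, \emph{Varieties of MV-algebras}, J. Appl. Non-Classical Logics 9 (1999), 141--157.

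\bibitem{Ugolini} S. Ugolini, \emph{The polyhedral geometry of Wajsberg hoops}, arXiv:2201.07009.

\end{thebibliography}

\end{document}
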